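\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\Shi}{\operatorname{Shi}}
\newcommand{\afoc}{a_{\mathrm{foc}}}
\newcommand{\aper}{a_{\mathrm{per}}}
\allowdisplaybreaks

\begin{document}
\title[Sharp threshold for periodic gCLM profiles]{A Sharp Threshold and Uniqueness for the Finite-Period Profiles of the Generalized Constantin--Lax--Majda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single value $a_c$ of the advection parameter determines the geometry of the rescaled blowup profiles of the periodic generalized Constantin--Lax--Majda equation. For $0<a<1$, an odd profile with one sign on a half-period and nonzero slope at the origin has finite period if and only if $a>a_c$, and it is then unique up to scaling. No monotonicity or convexity is assumed. The period and the endpoint vanishing order decrease strictly in $a$ and diverge at $a_c$. Consequently, smooth blowup solutions $W(x)/(T-t)$ of this type exist on the circle precisely along a sequence $a_n\downarrow a_c$. The proofs rest on a comparison principle for logarithmic slopes and use no computer assistance.
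\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The periodic generalized Constantin--Lax--Majda (gCLM) equation is
\begin{equation}\label{eq:gclm}
 \omega_t+au\omega_x=u_x\omega,\qquad u_x=H_\pi\omega,\qquad u(0,t)=0 .
\end{equation}
Here $H_L$ is the Hilbert transform on $\mathbb T_L=\mathbb R/(2L\mathbb Z)$, with kernel $\frac1{2L}\cot\frac{\pi(x-y)}{2L}$. We allow $L=\infty$, in which case $\mathbb T_\infty=\mathbb R$ and the kernel is $\frac1{\pi(x-y)}$. The family was introduced in \cite{OSW}; it joins the model of \cite{CLM} at $a=0$ to that of \cite{DG} at $a=1$. Throughout, $0<a<1$.

A self-similar singularity of \eqref{eq:gclm} may concentrate at a point, so that its profile lives on the line, or keep a fixed spatial scale, so that its profile is periodic. Hou, Qin, and Song \cite{HQS1} constructed a profile for each $a$ by a fixed-point map that also chooses the period. They showed that a focusing profile exists for $a\leq\afoc$ and that every fixed point has finite period for $a\geq\aper$, where
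\[
 \afoc=\frac{17+16\log2}{53-16\log2}=0.6702\ldots,\qquad
 \aper=\frac{64}{176-9\pi^2}=0.7341\ldots .
\]
They also found a critical profile at some intermediate parameter. These results leave the rest of the gap undecided. They do not exclude finite-period profiles at any parameter, nor do they show that such profiles are unique. We settle these three questions and describe the resulting branch of finite-period profiles.

\subsection{The profile equation and main results}

A rescaled profile is a tuple $(\Omega,U,c_l,c_\omega,L)$ with $0<L\leq\infty$ that solves
\begin{equation}\label{eq:profile}
 (c_lx+aU)\Omega'=(c_\omega+U')\Omega,\qquad U'=H_L\Omega,\qquad U(0)=0,
\end{equation}
where $c_l\geq0$, and $c_l=0$ if $L<\infty$. As in \cite{HQS1}, it is \emph{focusing} if $c_l>0$, \emph{critical} if $c_l=0$ and $L=\infty$, and of \emph{finite period} if $L<\infty$. We call it \emph{one-signed} if
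\begin{equation}\label{eq:class}
 \Omega\in H^1(\mathbb T_L)\text{ is odd},\qquad \Omega<0\text{ on }(0,L),\qquad
 \Omega'(0)\text{ exists and is negative}.
\end{equation}
This class is invariant under $\Omega\mapsto\alpha\Omega(\cdot/\lambda)$ with $\alpha,\lambda>0$, and it contains all rescaled profiles constructed in \cite{HQS1}. A profile is \emph{normalized} if $\Omega=-x+x^3+O(x^5)$ at the origin.

\begin{theorem}[Sharp threshold and uniqueness]\label{thm:main}
Every one-signed profile has $c_\omega<0$ and can be normalized by scaling, and $-\Omega/x$ is strictly decreasing on $(0,L)$. There is $a_c\in(\afoc,\aper)$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $0<a<a_c$, every one-signed profile is focusing.
\item If $a=a_c$, there is exactly one normalized one-signed profile, and it is critical.
\item If $a_c<a<1$, there is exactly one normalized one-signed profile, and it has finite period.
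\end{enumerate}
\end{theorem}

The slope condition in \eqref{eq:class} cannot be dropped: the steady states of \cite[Theorem 1.1]{HQS1} solve \eqref{eq:profile} with $L=\pi$ for every $a$ and meet the other two conditions. Uniqueness among the focusing profiles in (i) is not treated here.

For $a\geq a_c$, let $\Omega_a$ be the normalized profile and $L(a)$ its half-period. Put $f_a=-\Omega_a/x$ for $|x|<L(a)$ and $f_a=0$ elsewhere. For $a>a_c$, let $p_L(a)$ be the order to which $\Omega_a$ vanishes at $L(a)$.

\begin{theorem}[The finite-period branch]\label{thm:branch}
The map $a\mapsto f_a$ is continuous from $[a_c,1)$ to $L^\infty(\mathbb R)$. Moreover:
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $a_c<a<a'<1$, then $\Omega_a(L(a)x)/\Omega_{a'}(L(a')x)$ is strictly decreasing on $(0,1)$.
\item $L$ is a strictly decreasing homeomorphism of $(a_c,1)$ onto $(\pi/\sqrt6,\infty)$.
\item $p_L$ is a strictly decreasing homeomorphism of $(a_c,1)$ onto $(1,\infty)$, and
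\begin{equation}\label{eq:pL-asymptotic}
 \lim_{a\downarrow a_c}\frac{p_L(a)}{L(a)^2}
 =\frac{4(1-a_c)}{\pi^2a_c}\,
 \frac{\int_0^\infty f_{a_c}\dd x}{\int_0^\infty x^2f_{a_c}\dd x}.
\end{equation}
\end{enumerate}
\end{theorem}

Finite-period profiles give exact solutions of \eqref{eq:gclm}, and we can now say which of these are smooth.

\begin{corollary}[Exact blowup on the circle]\label{cor:exact}
Equation \eqref{eq:gclm} has a solution $W(x)/(T-t)$ with $W$ satisfying \eqref{eq:class} on $\mathbb T_\pi$ if and only if $a>a_c$, and $W$ is then unique. There is a strictly decreasing sequence $a_n\downarrow a_c$, determined by $p_L(a_n)=2n+1$ for $n\geq1$, such that $W\in C^\infty(\mathbb T_\pi)$ if and only if $a\in\{a_n\}$.
\end{corollary}

\subsection{Related work}

Lushnikov, Silantyev, and Siegel \cite{LSS} discovered the transition numerically at $a\approx0.6890665$. Above that value they observed periodic solutions $W(x)/(T-t)$ whose endpoint smoothness grows without bound as the transition is approached. Theorems~\ref{thm:main} and~\ref{thm:branch} prove this picture for the profiles. Chen \cite{Chen} constructed periodic self-similar solutions and proved their stability for $a$ near $1$.

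On the line, Huang, Qin, Wang, and Wei \cite{HQWW} constructed profiles for all $a\leq1$, and Huang and Li \cite{HL} realized them by smooth compactly supported data. The paper closest to ours is \cite{HQS1}. From it we take existence, some uniform bounds, and the endpoint regularity theory; see Proposition~\ref{prop:input}.

Its sequel \cite{HQS2} constructs, with computer assistance, a critical profile $-xf$ at a parameter in $(0.689,0.690)$, where $f$ is a positive even Schwartz function. It leaves open whether the critical parameter is unique and whether this profile is the one found in \cite{HQS1}. Theorem~\ref{thm:main} answers both questions affirmatively. Combined with that computation, it gives
\[
 0.689<a_c<0.690 .
\]
Combined with \cite[Theorem 1.2]{HQS2}, which realizes each noncritical profile of \cite{HQS1} by smooth periodic data, it gives focusing blowup for every $a<a_c$ and fixed-scale blowup for every $a>a_c$. Our proofs do not use \cite{HQS2}.

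\subsection{Strategy of the proof}

We compare two profiles through the logarithmic slope $S=1-x\Omega'/\Omega$, dilating one of them until the slopes touch. This is a multiplicative form of the sliding method \cite{BN}. At a touching point the ratio of the two vorticities is monotone, so one vorticity is a superposition of truncations of the other. It is therefore enough to show that a certain linear functional is negative on the velocity of every truncation.

The kernel of this functional can change sign three times, so its negativity has to come from the equation. We pass to the tangent coordinate, in which the periodic kernel becomes the whole-line kernel; this change of variable is standard for the model \cite{LSS,ALSS}. An inequality for truncated powers then bounds the slope of the velocity in terms of the slope of the vorticity. The profile equation gives a bound in the other direction, and the two estimates close when $a\geq2/3$. Only one of the two compared profiles needs this property, and $\afoc>2/3$. For this reason the threshold statement covers all $0<a<1$.

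\subsection{Conventions and organization}

We write $p=1/a$ and omit the bars that \cite{HQS1} places on stationary quantities. The following results are used without proof.

\begin{proposition}[Hou--Qin--Song \cite{HQS1}]\label{prop:input}
For every $0<a<1$ there is a normalized one-signed profile, and for some $a_*\in(\afoc,\aper)$ there is a critical one. Those of the constructed profiles that have $L<\infty$ satisfy the following.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The zero extension of $f=-\Omega/x$ is $2$-Lipschitz, $(1-x^2)_+\leq f\leq1$, and $U'(0)\leq\frac{3-a}{6a}\left(\frac\pi4+\frac4\pi\right)$.
\item The vanishing order of $\Omega$ at $L$ is $p_L=p+(p-1)U'(0)/|U'(L)|$, and $\Omega\in C^\infty(\mathbb T_L)$ if and only if $p_L$ is an odd integer.
\end{enumerate}
\end{proposition}

Existence is \cite[Theorems 1.2 and 1.3]{HQS1}. Part (i) is Lemma 3.1, Corollary 3.6, and Lemma 3.8 there, and part (ii) is Proposition 5.4 and Theorem 5.9.

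Section~\ref{sec:shape} derives the shape of an arbitrary one-signed profile. Section~\ref{sec:sign} proves the sign property of truncations. Section~\ref{sec:comparison} contains the comparison principle and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:branch} treats the finite-period branch, and Appendix~\ref{app:powers} proves the inequalities for truncated powers.

\section{The shape of one-signed profiles}\label{sec:shape}

In this section we fix a one-signed profile. We write its equation in a form common to the three geometries and deduce the monotonicity properties needed later.

\subsection{Normalization and the tangent coordinate}

Put $w=-\Omega$ and $\varepsilon=\pi/(2L)$, and define
\[
 X=\frac{\tan\varepsilon x}{\varepsilon},\qquad
 J=\frac{\mathrm dX}{\mathrm dx}=1+\varepsilon^2X^2,\qquad \theta=1-\frac1J .
\]
For $L=\infty$ this means $X=x$ and $\theta=0$. The Biot--Savart law reads
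\begin{equation}\label{eq:green}
 U(x)=\int_0^L\Gamma_L(x,y)w(y)\dd y,\qquad
 \Gamma_L(x,y)=\frac1\pi\log\left|\frac{X(x)+X(y)}{X(x)-X(y)}\right|>0 .
\end{equation}
Set
\[
 c_0=\frac{c_l}a,\qquad v=U+c_0x,\qquad
 b=U'(0)=\frac2\pi\int_0^L\frac wX\dd x,\qquad m=\frac2\pi\int_0^LXw\dd x .
\]
We scale the amplitude so that $v'(0)=b+c_0=1$. Since $U'\in H^1$, the function $v'$ is bounded and H\"older continuous, and $v'\to c_0$ at infinity if $L=\infty$. If $L<\infty$, then
\begin{equation}\label{eq:endpoint}
 w(L)=v(L)=0,\qquad v'(L)=-\varepsilon^2m<0 .
\end{equation}

\begin{lemma}\label{lem:basic}
The functions $w$, $v$, and $S=1-xw'/w$ are smooth on $(-L,L)$, with $S(0)=0$. We have $c_\omega<0$ and
\begin{equation}\label{eq:main}
 v'-a\frac{w'}wv=1-a .
\end{equation}
As $x\to L$, the slope $S$ has a finite positive limit in the focusing case and tends to infinity otherwise. In the critical case, $m<\infty$ and $S/x^2\to(p-1)/m$.
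\end{lemma}

\begin{proof}
The function $v/x=\int_0^1v'(tx)\dd t$ is positive on $(-L,L)$. Hence $1-S=(c_\omega+U')x/(av)$ lies in $C^{0,1/2}_{\mathrm{loc}}$. Since $w/x$ has a finite positive limit at $0$, necessarily $S(0)=0$. This gives \eqref{eq:main}, $c_\omega=c_0-(1-a)$, and
\[
 w'(x)=w'(0)\,(1-S(x))\exp\left(-\int_0^1S(tx)\frac{\mathrm dt}t\right).
\]
We now bootstrap as in \cite[Theorem 5.9]{HQS1}. If $w\in C^{j,1/2}_{\mathrm{loc}}$, then $v'$, $v/x$, $S$, and hence $w'$ lie in the same space. This proves smoothness.

By \eqref{eq:main}, $S=1+p(1-a-v')x/v$. In the focusing case $1-S\to c_\omega/c_l$, and this limit is negative because $w\in L^2$. Otherwise $c_\omega=a-1$ and $S\to\infty$. In the critical case $w$ therefore decays faster than any power. Splitting \eqref{eq:green} at $y=x/2$ gives $xv\to m$, and the last assertion follows.
\end{proof}

Regard the following as functions of $X\in(0,\infty)$:
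\[
 F=\frac w{XJ},\qquad G=\frac vX,\qquad
 A=-\frac{XG_X}G,\qquad B=-\frac{XF_X}F,\qquad E=\frac{(1-a)(1-\theta)}G .
\]
Then $v_X=(1-A)G$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:gamma}
 \gamma:=-a\frac{Xw_X}w=a(B-1-2\theta)=A-1+E .
\end{equation}
We also have
\begin{equation}\label{eq:E}
 XE_X=(A-2\theta)E,\qquad \frac{A-1}E=-\frac{v'}{1-a}.
\end{equation}
At the origin $B=O(X^2)$. If $L=\infty$, then $B=S$. If $L<\infty$, then \eqref{eq:endpoint} gives $A\to2$ as $X\to\infty$, so $B>4$ for large $X$.

Introduce the kernels
\[
 \ell(z)=\frac12\log\left|\frac{1+z}{1-z}\right|,\qquad k(z)=z\ell(z),\qquad
 n_\beta(z)=\frac{z^2}{z^2-1}+\beta k(z).
\]
By \eqref{eq:green}, for every $\beta\in\mathbb R$,
\begin{equation}\label{eq:representation}
 U_X+\beta\frac UX=\frac{2X}\pi\pv\int_0^\infty n_\beta(z)F(Xz)\dd z,\qquad
 b=\frac{2X}\pi\int_0^\infty F(Xz)\dd z .
\end{equation}
The function $k$ increases from $0$ to $\infty$ on $(0,1)$ and exceeds $1$ on $(1,\infty)$. Moreover,
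\begin{equation}\label{eq:series}
 n_\beta(z)=
 \begin{cases}
 \sum_{j\geq1}\left(\frac\beta{2j-1}-1\right)z^{2j},&z<1,\\[1mm]
 \sum_{j\geq0}\left(\frac\beta{2j+1}+1\right)z^{-2j},&z>1 .
 \end{cases}
\end{equation}

\begin{lemma}[Truncated powers]\label{lem:powers}
For $\delta\geq0$ and $0<R\neq1$,
\begin{align}
 \pv\int_0^Rn_{-1-\delta/5}(z)\,z^\delta\dd z&<0,\label{eq:P1}\\
 \pv\int_0^R\left(n_0(z)-1-\tfrac25\delta\right)z^\delta\dd z&<0,\label{eq:P2}\\
 \pv\int_R^\infty n_{1+\delta/5}(z)\,z^{-4-\delta}\dd z&>0 .\label{eq:P3}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:powers}. We will integrate inequalities of this kind in $R$, writing a monotone function as a superposition of indicator functions. This may be done under the principal value, because the monotone functions concerned are smooth near the singular point and the truncated integrals have only a logarithmic singularity there.

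\subsection{Monotonicity is automatic}

The next lemma adapts the moment identity behind \cite[Theorem 4.3]{HQWW}. It requires only the sign of $w$.

\begin{lemma}\label{lem:mass}
We have $b<2a$. In particular, $a>1/2$ if $L<\infty$.
\end{lemma}

\begin{proof}
Put $\Pi=\frac{\pi b}2(c_0+\frac b2)$. Evaluating the identity $2H_L(\Omega H_L\Omega)=(H_L\Omega)^2-\Omega^2$ at the origin gives $\int_0^Lv'w/X\dd x=\Pi$. Multiply \eqref{eq:main} by $w/X$ and integrate by parts. The boundary term $Gw$ vanishes at both ends, and we obtain
\[
 a\int_0^\infty JGF\dd X=(1+a)\Pi-(1-a)\frac{\pi b}2 .
\]
Since $k(z)+k(1/z)>1$ and $\int_0^\infty F\dd X=\pi b/2$, symmetrization gives
\[
 \int_0^\infty JGF\dd X\geq\frac{\pi bc_0}2+\frac2\pi\iint k(Y/X)F(X)F(Y)\dd X\dd Y>\Pi .
\]
Thus $c_0+b/2>1-a$, which is $b<2a$.
\end{proof}

\begin{proposition}\label{prop:monotone}
We have $B\geq0$ and $A>0$ on $(0,\infty)$.
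\end{proposition}

\begin{proof}
The function $B$ vanishes at $0$ and is positive for large $X$. Suppose it has a negative minimum $-\delta$ at $X$. Then $z^{-\delta}F(Xz)$ decreases to zero, so $F(Xz)$ is a positive superposition of the functions $z^\delta\mathbf 1_{z<R}$. By \eqref{eq:P1} and \eqref{eq:P2},
\[
 v_X\leq G+\tfrac15\delta(G-c_0),\qquad v_X\leq1+\tfrac25\delta b
\]
at this point. If $G\leq1$, then $G-c_0\leq bG$. Lemma~\ref{lem:mass} therefore yields
\[
 v_X<(1+a\delta)\min\{G,1\}.
\]
On the other hand, \eqref{eq:gamma} gives
\[
 v_X=a(1+2\theta+\delta)G+(1-a)(1-\theta)\geq\bigl(1+a\delta+(3a-1)\theta\bigr)\min\{G,1\}.
\]
This is a contradiction, since either $\theta=0$ or $a>1/2$. Hence $F$ is nonincreasing. Now \eqref{eq:P1} with $\delta=0$ gives $v_X<G$ everywhere, that is, $A>0$.
\end{proof}

\subsection{Rational barriers for finite periods}

\begin{proposition}\label{prop:barrier}
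If $L<\infty$, then $a>3/5$, $B\geq4\theta$, $A\geq2\theta$, and
\begin{equation}\label{eq:E-lower}
 E\geq(1-a)\left(1+\frac{2(1-a)}{5a-3}\,\theta\right).
\end{equation}
\end{proposition}

\begin{proof}
Dilate so that $\varepsilon=1$, and put $\theta_\mu=\mu X^2/(1+\mu X^2)$. Let $\mu\geq0$ be the largest number such that $B\geq4\theta_\mu$ everywhere; it is finite because $B=O(X^2)$.

We claim that $A\geq2\theta_\mu$. For $\mu=0$ this is Proposition~\ref{prop:monotone}. For $\mu>0$, the choice $F=(1+\mu X^2)^{-2}$ in \eqref{eq:representation} produces a multiple of $U=X/(1+\mu X^2)$. With $\beta=2\theta_\mu(X)-1$, it follows that
\[
 \pv\int_0^\infty n_\beta(z)(1+\mu X^2z^2)^{-2}\dd z=0 .
\]
Since $|\beta|<1$, the kernel $n_\beta$ has the sign of $z-1$ by \eqref{eq:series}. The function $(1+\mu Y^2)^2F(Y)$ is nonincreasing, so $\pv\int n_\beta(z)F(Xz)\dd z\leq0$. This says $1-A+\beta\leq0$, as claimed.

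Integrating the claim gives $1/G\geq1+\mu X^2$. Together with \eqref{eq:gamma}, this yields
\begin{equation}\label{eq:barrier}
 E\geq(1-a)\bigl(1+(\mu-1)\theta\bigr),\qquad
 aB\geq2\theta_\mu+\bigl(3a-1+(1-a)\mu\bigr)\theta .
\end{equation}
Since $a>1/2$ and $B>4$ for large $X$, the second inequality forces $\mu>0$. Because $\theta_{t\mu}\leq t\theta_\mu$ for $t>1$, maximality then gives $\inf B/\theta_\mu=4$.

If $\mu\leq1$, then \eqref{eq:barrier} gives $aB/\theta_\mu\geq3a+1>4a$, which is impossible. Thus $\mu>1$ and $\theta\geq\theta_\mu/\mu$, so that $4a\geq3-a+(3a-1)/\mu$. Equivalently, $(5a-3)\mu\geq3a-1$. All assertions follow.
\end{proof}

\begin{corollary}\label{cor:shape}
For every one-signed profile, $G\leq1$, $E$ is nondecreasing, $v/x$ is nonincreasing, and $S>0$ on $(0,L)$. Moreover, $s:=\lim_{x\to0}S/x^2$ is positive.
\end{corollary}

\begin{proof}
In every case $A\geq2\theta$, which gives the first two assertions by \eqref{eq:E}. If $L<\infty$, Proposition~\ref{prop:barrier} says that $v/\sin2\varepsilon x$ and $w/\sin2\varepsilon x$ are nonincreasing. Hence $v/x$ is nonincreasing and
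\begin{equation}\label{eq:S-lower}
 S\geq1-2\varepsilon x\cot2\varepsilon x\geq\tfrac43\varepsilon^2x^2 .
\end{equation}
If $L=\infty$, then $v/x=G$ and $aS=A+(1-a)(1/G-1)>0$. In addition,
\[
 \frac{v'(x)-1}{x^2}=\frac2\pi\int_0^\infty\frac{F(y)-F(x)}{y^2-x^2}\dd y
\]
has a negative limit as $x\to0$. Thus $G''(0)<0$, and $s>0$.
\end{proof}

\section{The sign of truncated velocities}\label{sec:sign}

Throughout this section the profile is one-signed and $a\geq2/3$. For $0<x<L$ and $0<r<L$, define
\[
 N_x[V]=V'(x)-a\frac{w'(x)}{w(x)}V(x)-(1-a)V'(0),\qquad
 U^r(x)=\int_0^r\Gamma_L(x,y)w(y)\dd y .
\]
Equation \eqref{eq:main} says that $N_x[v]=0$. Hence
\begin{equation}\label{eq:NU}
 N_x[U]=-ac_0S(x)\leq0 .
\end{equation}
Our goal is to prove $N_x[U^r]<0$. We first estimate the velocity generated by the discarded part of the vorticity.

\subsection{The outer part of the vorticity}

\begin{lemma}\label{lem:majorant}
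Let $\xi>0$ be a nondecreasing $C^1$ function of $X$ such that
\begin{equation}\label{eq:majorant}
 B-4+\frac{5X\xi_X}{3+5\xi}\leq5\xi\qquad\text{on }(0,\infty).
\end{equation}
Then $\pv\int_\rho^\infty n_{1+\xi(X)}(z)F(Xz)\dd z>0$ for all $X>0$ and $0\leq\rho<1$.
\end{lemma}

\begin{proof}
Put $\Theta=3+5\xi$. Fix $X$ and write
\[
 \Theta_0=\Theta(X),\qquad n=n_{1+\xi(X)},\qquad
 \varphi(z)=\frac{F(Xz)}{F(X)},\qquad \varphi_0(z)=z^{-1-\Theta_0}.
\]
By \eqref{eq:series}, $n$ changes sign once on $(0,1)$, from positive to negative. Increasing $\rho$ if necessary, we may assume that $\rho>0$ and $n\leq0$ on $(\rho,1)$. For $z<1$ we have $B(Xz)\leq1+\Theta_0$, and so $\varphi\leq\varphi_0$. Therefore $\int_\rho^1n(\varphi-\varphi_0)\geq0$.

For $z>1$, condition \eqref{eq:majorant} gives $(z\varphi(z)/\Theta(Xz))'\geq-\varphi(z)$. Thus $M(z)=\int_1^z\varphi$ satisfies $\Theta_0M+zM'\geq1$, and
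\[
 M(z)\geq\frac{1-z^{-\Theta_0}}{\Theta_0}=\int_1^z\varphi_0 .
\]
The difference of the two sides is $O((z-1)^2)$ at $z=1$, and $n$ is positive and decreasing on $(1,\infty)$. Integration by parts gives $\int_1^\infty n(\varphi-\varphi_0)\geq0$. Finally, $\pv\int_\rho^\infty n\varphi_0>0$ by \eqref{eq:P3} with $\delta=5\xi(X)$.
\end{proof}

\begin{proposition}\label{prop:outer}
For all $X>0$ and $0\leq\rho<1$,
\[
 \pv\int_\rho^\infty n_{1+3E(X)/4}(z)F(Xz)\dd z>0 .
\]
\end{proposition}

\begin{proof}
Let $\kappa=\max\{3/4,\ \sup(A-2)/E\}$, which is finite by \eqref{eq:E}. Put $\xi=\kappa E$ and $\vartheta=1-\theta$. Equations \eqref{eq:gamma} and \eqref{eq:E} give
\begin{equation}\label{eq:B-upper}
 B-4\leq p\xi+\frac p\kappa\xi+p-1-2\vartheta,\qquad 0\leq X\xi_X\leq\xi(\xi+2\vartheta).
\end{equation}
We claim that
\begin{equation}\label{eq:closing}
 \frac{7p}3\xi+p-1-2\vartheta+\frac{5\xi(\xi+2\vartheta)}{3+5\xi}\leq5\xi .
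\end{equation}
After multiplication by $3+5\xi$, this reads
\[
 \left(20-\tfrac{35}3p\right)\xi^2+(20-12p)\xi+6\vartheta\geq3(p-1).
\]
As $p\leq3/2$, the coefficients on the left are positive. This proves the claim if $L=\infty$, since then $\vartheta=1$. If $L<\infty$, we use $\xi\geq3E/4$ and \eqref{eq:E-lower} to get
\[
 (20-12p)\xi\geq3p(5a-3)E\geq3(p-1)\bigl(3a-1-2(1-a)\vartheta\bigr)\geq3(p-1)-\vartheta .
\]
So \eqref{eq:closing} holds in both cases.

Set $t=1-\frac p5\left(\frac43-\frac1\kappa\right)\in(0,1]$. By \eqref{eq:B-upper} and \eqref{eq:closing}, the function $t\xi$ satisfies \eqref{eq:majorant}. Lemma~\ref{lem:majorant} with $\rho=0$ gives $U_X+(1+t\xi)U/X>0$. Since $c_0\geq0$, the same holds for $v$, which means $A-2<t\kappa E$. If $\kappa>3/4$, then $t<1$, and this contradicts the definition of $\kappa$. Hence $\kappa=3/4$ and $t=1$, and Lemma~\ref{lem:majorant} gives the assertion.
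\end{proof}

\subsection{The inner part of the vorticity}

The term $V'(0)$ in $N_x$ subtracts a constant from the kernel. The next lemma shows that this constant is small whenever it matters.

\begin{lemma}\label{lem:constant}
Let $\sigma>0$, $0<c\leq1/3$, and $0<\rho<1$. Suppose that $n_{1+\sigma}(\rho)=c$ and $\int_0^\rho(n_{1+\sigma}-c)\dd z\geq0$. Then $c\leq\frac\sigma4k(z)$ for all $z\geq\rho$.
\end{lemma}

\begin{proof}
Put $q=\rho^2$, $k_0=k(\rho)=\sum_{j\geq1}q^j/(2j-1)$, and
\[
 P=\sum_{j\geq1}\frac{q^j}{4j^2-1},\qquad Q=\sum_{j\geq2}\frac{(2j-2)q^j}{4j^2-1},\qquad
 \psi=\frac q{(1-q)k_0}-1>0 .
\]
The hypotheses say that
\begin{equation}\label{eq:constant}
 c=(\sigma-\psi)k_0\leq\sigma P-Q .
\end{equation}
It suffices to prove $c\leq\frac\sigma4\min\{1,k_0\}$. The bound $c\leq\sigma/4$ is clear if $\sigma\geq4/3$. Otherwise,
\[
 \frac c\sigma\leq P-\frac34Q\leq\frac q3-\frac{q^2}{30}-\frac{2q^3}{35}\leq\frac{17}{70}<\frac14,
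\]
since the cubic is increasing on $[0,1]$.

Now suppose $k_0<1$. Then $q+q^2/3<1$, so $q<4/5$. Comparing coefficients gives
\[
 4P-k_0\leq\frac q3,\qquad
 (1-q)k_0\psi=\sum_{j\geq2}\frac{2q^j}{(2j-3)(2j-1)}\leq\frac23qk_0 .
\]
Consecutive coefficients of $Q$ have ratio $\frac{j(2j-1)}{(j-1)(2j+3)}\geq\frac45$. Therefore
\[
 \psi(4P-k_0)\leq\frac{2q^2}{9(1-q)}\leq\frac{2q^2}{5-4q}\leq3Q .
\]
With \eqref{eq:constant}, this gives $\sigma(k_0-P)\leq\psi k_0-Q\leq\frac43\psi(k_0-P)$. Hence $\psi\geq3\sigma/4$ and $c\leq\sigma k_0/4$.
\end{proof}

\begin{proposition}[Sign of truncations]\label{prop:sign}
We have $N_x[U^r]<0$ for all distinct $x,r\in(0,L)$. If $x<r$, then
\begin{equation}\label{eq:quantitative}
 -N_x[U^r]\geq\frac{4x^2}{3\pi}\int_{X(r)}^\infty\frac{F(Y)}{Y^2}\dd Y .
\end{equation}
\end{proposition}

\begin{proof}
Evaluate $X,J,A,E,G,\gamma$ at $x$, and put $c=EG=(1-a)(1-\theta)\in(0,1/3]$. Then
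\[
 N_x[U^r]=\frac{2XJ}\pi\,I\!\left(\frac{X(r)}X\right),\qquad
 I(\rho)=\pv\int_0^\rho n(z)F(Xz)\dd z,
\]
where, by \eqref{eq:gamma},
\begin{equation}\label{eq:split}
 n=n_\gamma-c=n_{A-1}+E\,(k-G).
\end{equation}
We know from \eqref{eq:NU} that $I(\infty)\leq0$. For $z>1$ we have $n\geq n_{-1}\geq2/(3z^2)$, which proves \eqref{eq:quantitative}.

It remains to show that $I<0$ on $(0,1)$. This function vanishes at $0$ and tends to $-\infty$ at $1$. If the assertion fails, $I$ has an interior maximum at some $\rho$, where $I(\rho)\geq0$ and $n(\rho)=0$.

We first show that $A>2$. The function $k-G$ changes sign once, from negative to positive, and
\[
 \frac{2X}\pi\int_0^\infty(k(z)-G)F(Xz)\dd z=\frac UX-bG=-c_0(1-G)\leq0 .
\]
Thus $\int_0^\rho(k-G)F(Xz)\dd z\leq0$. If $A\leq2$, then also $n_{A-1}<0$ on $(0,1)$, and \eqref{eq:split} gives $I(\rho)<0$. Hence $A>2$, so that $\sigma:=\gamma-1>E$.

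The coefficients of $n'$ in \eqref{eq:series} change sign once, so $n$ first increases and then decreases on $(0,1)$. Since $n(0)<0=n(\rho)$, there is $\rho_1\leq\rho$ with $n<0$ on $(0,\rho_1)$ and $n\geq0$ on $[\rho_1,\rho]$. If $\int_0^\rho n<0$, then $\int_0^zn<0$ for all $z\in(0,\rho]$, and $I(\rho)<0$ because $F$ is positive and nonincreasing. Therefore $\int_0^\rho n\geq0$.

Lemma~\ref{lem:constant} now gives $n\geq n_{1+3\sigma/4}\geq n_{1+3E/4}$ on $(\rho,\infty)$. By Proposition~\ref{prop:outer}, $I(\infty)>I(\rho)\geq0$, a contradiction.
\end{proof}

\section{Comparison of profiles and the threshold}\label{sec:comparison}

We now compare two one-signed profiles, distinguished by subscripts $1$ and $2$. Their amplitudes are fixed by $v_i'(0)=1$, and we assume throughout that
\begin{equation}\label{eq:pair}
 a_1\geq\max\{a_2,2/3\},\qquad\text{profile $2$ is not focusing}.
\end{equation}

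\subsection{A strong comparison principle}

\begin{lemma}\label{lem:strong}
Suppose that $L_1\geq L_2$ and $S_1\leq S_2$ on $(0,L_2)$. Then either $a_1=a_2$ and the profiles coincide, or
\[
 S_1<S_2\ \text{ on }(0,L_2),\qquad s_1<s_2 .
\]
In the second case, if $L_1=L_2$ and profile $1$ is not focusing, then $m_2<m_1$.
\end{lemma}

\begin{proof}
Let $\tau=w_2/w_1$ on $(0,L_2)$ and $\tau=0$ on $[L_2,L_1)$. This function is bounded, absolutely continuous, and nonincreasing. On $(0,L_2)$ write $v_2=Z-h$, where
\[
 Z=\int_0^{L_1}\Gamma_{L_1}(\cdot,y)\,\tau w_1\dd y,\qquad
 h=\int_0^{L_2}(\Gamma_{L_1}-\Gamma_{L_2})(\cdot,y)\,w_2\dd y .
\]
Let $N_x$ be the functional of profile $1$. By superposition, \eqref{eq:NU}, and Proposition~\ref{prop:sign},
\begin{equation}\label{eq:NZ}
 -N_x[Z]=\tau(L_1-)\,a_1c_{0,1}S_1(x)+\int_0^{L_1}\bigl|N_x[U_1^r]\bigr|\,|\tau'(r)|\dd r .
\end{equation}

If $L_1=L_2$, then $h=0$. Otherwise we expand $\log(\sin t/t)$, as in \cite[Lemma 3.12]{HQS1}. For $x,y<L_2$ this gives
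\begin{equation}\label{eq:kernel-difference}
 \Gamma_{L_1}-\Gamma_{L_2}=\frac1\pi\sum_{j\geq1}\frac{\zeta(2j)}j
 \left(\frac1{(2L_2)^{2j}}-\frac1{(2L_1)^{2j}}\right)\left((x+y)^{2j}-(x-y)^{2j}\right).
\end{equation}
Hence $h=\sum_{j\geq0}h_jx^{2j+1}$ with $h_j\geq0$, and
\[
 N_x[h]=\sum_{j\geq1}(2j+1-a_1)h_jx^{2j}+a_1S_1\frac hx\geq0 .
\]

Put $g=v_2/x\in(0,1]$. Equation \eqref{eq:main} for profile $2$ is $v_2'=a_2(1-S_2)g+1-a_2$. Inserting it into $N_x[v_2]=N_x[Z]-N_x[h]$, we obtain
\begin{equation}\label{eq:comparison}
 a_1g\,(S_2-S_1)=(a_1-a_2)(1-g+gS_2)+N_x[h]-N_x[Z].
\end{equation}
Each of the three terms on the right is nonnegative.

If $\tau$ is constant, then $L_1=L_2$ and $S_1=S_2$, so all three terms vanish. This gives $a_1=a_2$ and $c_{0,1}=0$, and then $b_1=b_2=1$ gives $\tau=1$. If $\tau$ is not constant, then \eqref{eq:NZ} is positive for every $x$. By \eqref{eq:quantitative}, it is at least a positive multiple of $x^2$ near the origin. This proves the strict inequalities.

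Under the last hypothesis of the lemma, $\int(w_2-w_1)/X\dd x=0$. The integrand changes sign once, from positive to negative, say at $X=X_0$. Multiplying it by $X^2-X_0^2$ and integrating gives $m_2<m_1$.
\end{proof}

\subsection{Sliding by dilation}

\begin{proposition}\label{prop:sliding}
Assume \eqref{eq:pair}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $L_2<\infty$, then $L_1<\infty$. After dilation to a common period, $S_1\leq S_2$.
\item If $L_1=L_2=\infty$, then $a_1=a_2$ and the profiles coincide up to dilation.
\end{enumerate}
\end{proposition}

\begin{proof}
Dilating profile $1$ by $\lambda$ changes its slope to $S_1(x/\lambda)$ and its half-period to $\lambda L_1$. Let
\[
 \Lambda=\{\lambda>0:\ \lambda L_1\geq L_2,\ S_1(x/\lambda)\leq S_2(x)\text{ on }(0,L_2)\}.
\]
This set is closed and bounded below by $\sqrt{s_1/s_2}>0$.

(i) All large $\lambda$ lie in $\Lambda$, by \eqref{eq:S-lower} and $S_1=O(x^2)$. Dilate so that $\min\Lambda=1$, and suppose $L_1>L_2$. Lemma~\ref{lem:strong} gives $S_1/x^2<S_2/x^2$ on $[0,L_2)$. The right side tends to infinity at $L_2$, whereas $S_1(x/\lambda)/x^2$ is jointly continuous for $x\in[0,L_2]$ and $\lambda$ near $1$. Thus $\Lambda$ contains some $\lambda<1$, a contradiction. Hence $L_1=L_2$.

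(ii) By Lemma~\ref{lem:basic} and Corollary~\ref{cor:shape}, both functions $S_i/x^2$ extend continuously to $[0,\infty]$, and the second is positive there. So $\Lambda$ is nonempty, and we again arrange $\min\Lambda=1$. Suppose the second alternative of Lemma~\ref{lem:strong} holds, so that $S_1/x^2<S_2/x^2$ on $[0,\infty)$. The inequality is also strict at infinity. Indeed, the limit on the left is $0$ if profile $1$ is focusing, and otherwise
\[
 \frac{1-a_1}{a_1m_1}<\frac{1-a_2}{a_2m_2}.
\]
By compactness of $[0,\infty]$, the set $\Lambda$ contains some $\lambda<1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The first assertion follows from Lemma~\ref{lem:basic} and Corollary~\ref{cor:shape}; the normalizing dilation is $\lambda=\sqrt{s/2}$. Let $a_c=a_*$ be the parameter in Proposition~\ref{prop:input}, and let $\Omega_*$ be its critical profile. Note that $a_c>\afoc>2/3$. Consider any one-signed profile $\Omega$ at a parameter $a$.

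If $a\leq a_c$ and $\Omega$ is not focusing, take $\Omega_*$ as profile $1$ and $\Omega$ as profile $2$. Proposition~\ref{prop:sliding}(i) excludes a finite period. Part (ii) then shows that $a=a_c$ and that $\Omega$ is a rescaling of $\Omega_*$.

If $a\geq a_c$ and $L=\infty$, take $\Omega$ as profile $1$ and $\Omega_*$ as profile $2$. Part (ii) gives the same conclusion. These two observations prove statements (i) and (ii) of the theorem, and show that $L<\infty$ whenever $a>a_c$.

Finally, dilate two profiles at the same $a>a_c$ to a common period. Applying Proposition~\ref{prop:sliding}(i) in both orders gives $S_1=S_2$, so the vorticities are proportional. Existence is part of Proposition~\ref{prop:input}. \qed

\section{The finite-period branch}\label{sec:branch}

This section proves Theorem~\ref{thm:branch} and Corollary~\ref{cor:exact}. By uniqueness, Proposition~\ref{prop:input} applies to $\Omega_a$ for every $a>a_c$. In particular, \eqref{eq:endpoint} gives
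\begin{equation}\label{eq:pL}
 p_L=p+\frac{p-1}{\varepsilon^2m}.
\end{equation}

\subsection{Monotonicity and continuity}

Let $a_c<a_2<a_1<1$, and dilate the two profiles to a common half-period $L_0$. Proposition~\ref{prop:sliding} and Lemma~\ref{lem:strong} give $S_1<S_2$, $s_1<s_2$, and $m_2<m_1$. The first inequality is Theorem~\ref{thm:branch}(i). The second shows that $L$ is strictly decreasing, since $L(a_i)=L_0\sqrt{s_i/2}$. The third shows the same for $p_L$, by \eqref{eq:pL}.

Next let $a_j\to a\in[a_c,1]$ with $L(a_j)$ bounded. Along a subsequence, $L(a_j)\to L\geq1$ and $f_{a_j}\to f$ uniformly. After dilation to a fixed circle the vorticities are uniformly Lipschitz. They therefore converge in $C^{0,1/2}$, and so do their Hilbert transforms.

The limit is Lipschitz and satisfies $avw'=(v'-1+a)w$ almost everywhere. Since $f\geq(1-x^2)_+$, we have $v>0$ on $(0,L)$, and the equation then gives $w>0$ there. The bootstrap in Lemma~\ref{lem:basic} is uniform along the sequence, so the convergence is smooth near the origin and the limit is normalized. There are three cases.

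If $a=a_c$, the limit contradicts Theorem~\ref{thm:main}. Hence $L(a)\to\infty$ as $a\downarrow a_c$.

If $a_c<a<1$, the limit is $\Omega_a$. Since $L$ is locally bounded by monotonicity, $f_a$, $L$, and $p_L$ are continuous on $(a_c,1)$.

If $a=1$, then $w$ is a multiple of $v$, so $v$ is an odd periodic eigenfunction of $(-\partial_x^2)^{1/2}$. Positivity and the normalization give $xf=\sin(\sqrt6x)/\sqrt6$ and $L=\pi/\sqrt6$. Moreover $v'(L)=-1$, so $p_L(a)\to1$ as $a\uparrow1$.

\subsection{The critical limit}

It remains to prove continuity at $a_c$ and \eqref{eq:pL-asymptotic}. Put $g_a=v/x$ and $r_a=(p-1)(1/g_a-1)$; the latter is nonnegative and nondecreasing. Integrating \eqref{eq:main} gives the formula of \cite{HQWW},
\begin{equation}\label{eq:integrated}
 f_a(x)=g_a(x)^p\exp\left(-\int_0^xr_a(y)\frac{\mathrm dy}y\right).
\end{equation}

We first exclude a loss of mass at infinity. Since $x/X\geq\pi/4$ on $(0,L/2)$, Proposition~\ref{prop:input}(i) gives $\int_0^{L/2}f_a\leq C_0$ uniformly. Suppose that $r_a(x_0)\leq1+\eta$ for some $x_0\leq L/2$ and $\eta<1$. Then $g_a\geq(p-1)/(p+1)$ on $[0,x_0]$, and \eqref{eq:integrated} together with $f_a(1/2)\geq3/4$ gives
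\[
 f_a(x)\geq\frac34\left(\frac{p-1}{p+1}\right)^p(2x)^{-1-\eta},\qquad \tfrac12\leq x\leq x_0 .
\]
Fix $\eta>0$ small and then $x_0$ large, so that the integral of the right side exceeds $C_0$ for all $a$ near $a_c$. Since $L(a)\to\infty$, we conclude that $r_a(x_0)>1+\eta$ for $a$ near $a_c$. Thus
\begin{equation}\label{eq:tight}
 f_a(x)\leq(x/x_0)^{-1-\eta},\qquad x\geq x_0 .
\end{equation}

Any sequence $a\downarrow a_c$ therefore has a subsequence along which $f_a\to f$ uniformly on $\mathbb R$. By \eqref{eq:kernel-difference}, $\Gamma_L\uparrow\Gamma_\infty$. Dominated convergence gives
\[
 g_a(x)\to g(x)=\frac{\int_0^\infty k(y/x)f(y)\dd y}{\int_0^\infty f(y)\dd y}>0 .
\]
Near the origin $g_a\geq f_a^{\,a}\geq1-x^2$, so \eqref{eq:integrated} passes to the limit. By \eqref{eq:tight}, $g(x)=O(x^{-\eta})$, and \eqref{eq:integrated} then shows that $f$ decays faster than any power. Since $f$ is also monotone and Lipschitz on $[0,\infty)$, we have $xf\in H^1(\mathbb R)$. Hence $-xf$ is a one-signed critical profile at $a_c$. The bound \eqref{eq:tight} makes the local bootstrap uniform in $L$, so this profile is normalized. By Theorem~\ref{thm:main}, $f=f_{a_c}$.

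Because $g(x)\to0$, we can fix $x_1$ with $r_a(x_1)>5$ for $a$ near $a_c$, and then $f_a\leq Cx^{-5}$ uniformly. On $(0,L/2)$ we have $X\leq4x/\pi$. On $(L/2,L)$, monotonicity of $w/\sin2\varepsilon x$ gives $Xw\leq2w(L/2)/\varepsilon=O(L^{-3})$. Consequently,
\[
 m\longrightarrow\frac{\int_0^\infty x^2f_{a_c}\dd x}{\int_0^\infty f_{a_c}\dd x}\qquad(a\downarrow a_c).
\]
Now \eqref{eq:pL} gives \eqref{eq:pL-asymptotic}, and in particular $p_L\to\infty$. This completes the proof of Theorem~\ref{thm:branch}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The function $W(x)/(T-t)$ solves \eqref{eq:gclm} exactly when $W$ solves \eqref{eq:profile} with $c_l=0$, $c_\omega=-1$, and $L=\pi$. The last two conditions fix both scalings, so the first assertion follows from Theorem~\ref{thm:main}. By Theorem~\ref{thm:branch}(iii), $p_L$ takes each of the values $3,5,7,\ldots$ exactly once and never takes the value $1$. The corresponding parameters decrease to $a_c$. Proposition~\ref{prop:input}(ii) completes the proof.
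\end{proof}

\appendix
\section{Inequalities for truncated powers}\label{app:powers}

We prove Lemma~\ref{lem:powers}. Since $n_\beta(1/z)=-z^{-2}n_{-\beta}(z)$, inequality \eqref{eq:P3} follows from \eqref{eq:P1} by inversion. For $R<1$ the integrands in \eqref{eq:P1} and \eqref{eq:P2} are negative. Suppose then that $R>1$, and put
\[
 x=\frac1R=e^{-d},\qquad \nu=1+\delta,\qquad \Psi(x)=\int_0^1y^\nu\ell(y/x)\dd y .
\]
The two inequalities become $x\Psi'<(1+\delta/5)\Psi$ and $\Psi'<(1+2\delta/5)/\nu$. Scaling gives $x\Psi'=(\nu+1)\Psi-\ell(x)$. With $\chi(x)=\ell(x)/x$, we must therefore prove
\begin{equation}\label{eq:appendix-goal}
 \Psi'<\frac{\nu+4}{4\nu+1}\,\chi(x),\qquad \Psi'-\frac1\nu<\frac{2\delta}{5\nu}.
\end{equation}
The substitution $y=xe^t$ gives
\begin{equation}\label{eq:Psi}
\begin{aligned}
 \Psi'-\frac1\nu&=x^2\pv\int_0^1\frac{y^\delta\dd y}{y^2-x^2}\\
 &=e^{-\nu d}\left(\int_0^d\frac{\sinh\delta t}{\sinh t}\dd t-\int_d^\infty\frac{e^{-\delta t}}{2\sinh t}\dd t\right)
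 <e^{-\nu d}\Shi(\delta d),
\end{aligned}
\end{equation}
where $\Shi t=\int_0^t\sinh y\dd y/y$. For $t\geq0$, the Taylor series and the bounds $t^4\geq2t^2-1$ and $2t^3\geq3t^2-1$ show that
\begin{equation}\label{eq:Shi}
 e^t-\frac52\Shi t\geq1-\frac{3t}2+\frac{t^2}2+\frac{t^3}{36}+\frac{t^4}{24}
 \geq\frac{17}{18}-\frac{3t}2+\frac{5t^2}8>0 .
\end{equation}
By convexity, $\Shi(\delta d)\leq(\delta/\nu)\Shi(\nu d)$. This proves the second inequality in \eqref{eq:appendix-goal}. For the first we distinguish two cases.

\medskip
\noindent\textit{The case $1\leq\nu\leq2$.}
Here $\sinh\delta t\leq\delta\sinh t$, and the last integral in \eqref{eq:Psi} exceeds $q/\nu$, where $q=e^{-\nu d}$. Using $\delta\leq1$ and $q^2\geq q/2-1/16$, we get
\[
 \Psi'-\frac1\nu<\frac\delta\nu\left(q\log\frac1q-q^2\right)
 \leq\frac\delta\nu\left(e^{-3/2}+\frac1{16}\right)\leq\frac\delta{3\nu}.
\]
This suffices, because $\chi\geq1$ and
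\[
 \frac{\nu+4}{4\nu+1}-\frac1\nu=\frac{\delta(\nu+1)}{\nu(4\nu+1)}\geq\frac\delta{3\nu}.
\]

\medskip
\noindent\textit{The case $\nu\geq2$.}
Put $\eta=1/\nu$. By \eqref{eq:Psi} and \eqref{eq:Shi}, $\Psi'<\eta+2x/5$. It is enough to show that
\[
 \frac{1+4\eta}{4+\eta}\,\chi(x)\geq\eta+\frac{2x}5,\qquad 0\leq\eta\leq\frac12 .
\]
The left side is concave in $\eta$, so only the endpoints need checking. These are the inequalities $\chi\geq8x/5$ and $\chi\geq3/4+3x/5$. For $x\leq2/5$ both follow from $\chi\geq1$.

The function $\chi=\sum_{j\geq0}x^{2j}/(2j+1)$ is convex, with $x\chi'=(1-x^2)^{-1}-\chi$, $\chi(3/5)=\frac53\log2$, and $\chi(4/5)=\frac54\log3$. Its tangent lines at these two points give
\[
 \chi(x)\geq0.74+0.67x,\qquad \chi(x)\geq1.75x-0.04 .
\]
These imply both inequalities for $x\geq2/5$. \qed

\end{document}
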